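\documentclass[10pt,oneside,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Optimal Gevrey regularity of coupled plates]{Optimal Gevrey regularity of two coupled plates with a localized singular structural damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

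\begin{abstract}
We study two clamped Euler--Bernoulli plates coupled through a localized structural damping that acts on the sum of their velocities. Under the piecewise multiplier condition, and for a damping coefficient in $C^{0,\alpha}$, $0\le\alpha\le1$, we show that the semigroup is of Gevrey class $s$ for all $s>(4+2\alpha)/(1+2\alpha)$. This threshold is $2$ for Lipschitz coefficients and $4$ for bounded measurable ones. We prove that it is optimal for every $\alpha$. The threshold known so far was $5/2$, for a special class of $C^2$ coefficients. Under the weaker geometric control condition of Bardos, Lebeau and Rauch, we obtain the threshold $2$ for Lipschitz and for step coefficients, and a finite threshold for all bounded coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

The study of the smoothing effect of structural damping goes back to G.~Chen and Russell \cite{CR}. For $\ddot x+Ax+B\dot x=0$ with $B$ comparable to $A^\theta$, S.~Chen and Triggiani \cite{CT1,CT2} obtained analyticity when $1/2\le\theta\le1$, and the Gevrey classes $s>1/(2\theta)$ when $0<\theta<1/2$. For a plate, $\theta=1/2$ corresponds to a damping $-\dv(a\nabla\partial_tu)$ with $a$ bounded away from zero. When $a$ vanishes on part of the domain, the results closest to ours are the following.
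\begin{itemize}
\item Caggio and Dell'Oro \cite{CD} obtained the classes $s>24$ for a clamped beam, when $a$ is the indicator function of an interval.
\item Lasiecka and Tebou \cite{LT} obtained $s>5/2$ for a single plate damped on a large enough region.
\item Ammari, Hassine and Tebou \cite[Theorem 1.1]{AHT} obtained $s>5/2$ for the coupled system \eqref{sys} below, from a resolvent bound $O(|\lambda|^{-2/5})$. They assume the condition (GC) recalled below, and
\begin{equation}\label{old}
a\in C^2(\bar\Omega),\qquad |\nabla a|^4\le Ma^3,\qquad |D^2a|^2\le Ma .
\end{equation}
For $a\in L^\infty(\Omega)$ they prove exponential stability under (GC).
\end{itemize}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer normal $\nu$. Let $d_1\ne d_2$ be positive constants and $0\le a\in L^\infty(\Omega)$. The system is, for $j=1,2$,
\begin{equation}\label{sys}
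\begin{cases}
\partial_t^2u_j+d_j\Delta^2u_j-\dv\big(a\nabla(\partial_tu_1+\partial_tu_2)\big)=0&\text{in }\Omega\times(0,\infty),\\
u_j=\partial_\nu u_j=0&\text{on }\Gamma\times(0,\infty).
\end{cases}
\end{equation}
We ask what the best Gevrey class is, how it depends on the smoothness of $a$, and whether a multiplier condition is needed.

For a pair $v=(v_1,v_2)$ we write $v_+=v_1+v_2$. The energy space is $\cH=H_0^2(\Omega)^2\times L^2(\Omega)^2$, with $\|(u,v)\|_\cH^2=\sum_j\int_\Omega (d_j|\Delta u_j|^2+|v_j|^2)\,dx$. The semigroup $(S(t))_{t\ge0}$ of \eqref{sys} has the generator
\[
\cA(u,v)=\Big(v,\ \big(-d_j\Delta^2u_j+\dv(a\nabla v_+)\big)_{j=1,2}\Big),\qquad D(\cA)=\{Z\in\cH:\cA Z\in\cH\}.
\]
It is \emph{of Gevrey class $s$} if it is infinitely differentiable for $t>0$ and, for every compact $K\subset(0,\infty)$ and $\eps>0$, there is $C$ with $\|\cA^mS(t)\|\le C\eps^m(m!)^s$ for all $t\in K$ and $m\ge0$.

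Throughout, $\omega$ is a nonempty relatively open subset of $\bar\Omega$ such that
\begin{equation}\label{pos}
\text{for each compact }K\subset\omega\text{ there is }c_K>0\text{ with }a\ge c_K\text{ a.e. in }K.
\end{equation}
For continuous $a$ one may take $\omega=\{a>0\}$. We use two geometric conditions. The first is due to K.~Liu \cite{Liu}, and the second to Bardos, Lebeau and Rauch \cite{BLR}.

\medskip\noindent
{\bf (GC).} There are finitely many disjoint open sets $\Omega_i\subset\Omega$, with piecewise smooth boundaries and outer normals $\nu^i$, points $x^i\in\R^n$, and $\delta_0>0$, such that $\omega$ contains $\{x\in\bar\Omega:\dist(x,\Sigma)<\delta_0\}$, where
\[
\Sigma=\Big(\Omega\setminus\bigcup_i\Omega_i\Big)\cup\bigcup_i\{x\in\partial\Omega_i:(x-x^i)\cdot\nu^i(x)>0\}.
\]

\noindent
{\bf (GCC).} There is $T_0>0$ such that every generalized ray of length $T_0$ in $\bar\Omega$ meets $\omega$.

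\medskip
Generalized rays are the projections of the generalized bicharacteristics of the wave operator \cite[Section 24.3]{Ho}. We make no assumption on their order of contact with $\Gamma$. By convention $C^{0,0}(\bar\Omega)=L^\infty(\Omega)$. Set
\[
\gamma(\alpha)=\frac{1+2\alpha}{4+2\alpha},\qquad 0\le\alpha\le1 .
\]

\begin{thm}\label{reg}
Let $0\le a\in L^\infty(\Omega)$ satisfy \eqref{pos}. The estimate
\begin{equation}\label{res}
\|(i\lambda-\cA)^{-1}\|_{\mathcal L(\cH)}\le C(1+|\lambda|)^{-\gamma},\qquad\lambda\in\R,
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[(i)] {\rm(GC)} holds, $a\in C^{0,\alpha}(\bar\Omega)$ with $0\le\alpha\le1$, and $\gamma=\gamma(\alpha)$.
\item[(ii)] {\rm(GCC)} holds, $a$ is Lipschitz, and $\gamma=1/2$.
\item[(iii)] {\rm(GCC)} holds, $c\,1_O\le a\le C\,1_O$ for some $c,C>0$ and some open set $O\subset\Omega$ with the cone property, and $0<\gamma<1/2$.
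\item[(iv)] {\rm(GCC)} holds, and $\gamma$ is a certain positive number depending only on $\Omega,\omega,d_1,d_2$.
\end{enumerate}
In each case the semigroup is exponentially stable and of Gevrey class $s$ for every $s>1/\gamma$.
\end{thm}

\begin{rem}
In \cite{AHT}, $a$ is bounded below on a neighborhood $\omega_1$ of $\Sigma$ in $\Omega$. Case (i) with $\alpha=1$ therefore applies. It replaces $5/2$ by $2$, and \eqref{old} by Lipschitz continuity. The value $5/2$ is already reached for $\alpha=1/2$. Case (iv) extends \cite[Theorem 1.2]{AHT} to (GCC) and adds Gevrey regularity to its conclusion. Deleting the second component in the proof gives Theorem \ref{reg} for a single plate.
\end{rem}

Our second result shows that (i) and (ii) cannot be improved.

\begin{thm}\label{opt}
{\rm(i)} If $a$ satisfies \eqref{pos} and vanishes on a nonempty open subset of $\Omega$, then
\[
\liminf_{|\lambda|\to\infty}|\lambda|^{1/2}\|(i\lambda-\cA)^{-1}\|_{\mathcal L(\cH)}>0 .
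\]
{\rm(ii)} Let $\Omega$ be the unit ball and $0\le\alpha\le1$. There is a continuous radial function $0\le a\in C^{0,\alpha}(\bar\Omega)$, positive on $\Gamma$, for which $\cA$ has eigenvalues $\Lambda_m$ with
\begin{equation}\label{eig}
|\Lambda_m|\to\infty,\qquad |\Re\Lambda_m|\le|\Lambda_m|^{\gamma(\alpha)+o(1)} .
\end{equation}
For this coefficient {\rm(GC)} holds, \eqref{res} fails for every $\gamma>\gamma(\alpha)$, and the semigroup is not of Gevrey class $s$ for any $s<1/\gamma(\alpha)$.
\end{thm}

\begin{rem}
By Theorem \ref{opt}(i), no additional smoothness improves the resolvent exponent $1/2$ for a localized damping. The Gevrey threshold is shown to be optimal within each class $C^{0,\alpha}$, not for each individual coefficient. We do not know whether $\gamma(\alpha)$ remains valid under (GCC) alone when $\alpha<1$.
\end{rem}

Section \ref{prel} contains the functional setting and three lemmas. Theorems \ref{reg} and \ref{opt} are proved in Sections \ref{preg} and \ref{popt}.

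\section{Well-posedness and preliminary lemmas}\label{prel}

By \cite[Section 2]{AHT}, $\cA$ generates a contraction semigroup and has a compact inverse, and \eqref{pos} implies $i\R\subset\rho(\cA)$. For such a semigroup, \eqref{res} with $0<\gamma<1$ implies exponential stability \cite{Pr} and the Gevrey classes $s>1/\gamma$ \cite[Chapter 5, Theorem 4]{Ta}. Since $\cA$ has real coefficients, Theorem \ref{reg} thus reduces to \eqref{res} for large positive $\lambda$.

Let $0<h\le1$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\Omega)$, the latter being linear in its first argument. We set
\[
\|u\|_m^2=\sum_{|\beta|\le m}\|(h\partial)^\beta u\|^2 .
\]
The norm dual to that of $(H_0^2,\|\cdot\|_2)$ is $\|\cdot\|_{-2}$. The analogues of $\|\cdot\|$ and $\|\cdot\|_m$ on $\Gamma$ are $|\cdot|_0$ and $|\cdot|_m$. The trace theorem gives $|u|_m\lesssim h^{-1/2}\|u\|_{m+1}$. Constants implied by $\lesssim$ and $O(\cdot)$ never depend on $h$.

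Put $P_j=d_jh^4\Delta^2-1$. Let $\Pi$ be the spectral projector of the clamped operator $h^4\Delta^2$ for the interval $[0,2/\min(d_1,d_2)]$. Elliptic regularity and the spectral theorem give
\begin{align}
&\|u\|_m\lesssim\|P_ju\|_{m-4}+\|u\|&&(u\in H^m\cap H_0^2,\ m\ge4),\label{ell}\\
&\|\Pi f\|_m\lesssim\|f\|_{-2},\quad\|(1-\Pi)u\|_2\lesssim\|P_ju\|_{-2}&&(f\in H^{-2},\ u\in H_0^2).\label{proj}
\end{align}

The first lemma recovers the two components from their sum.

\begin{lem}\label{sep}
Let $v\in H_0^2(\Omega)^2$ satisfy $\|v\|\le1$ and $\|P_jv_j\|_{-2}\le\delta$ for $j=1,2$. Let $m\ge4$, and let $w\in C^\infty(\bar\Omega)$ satisfy $|w|\le1$ and $|(h\partial)^\beta w|\le\eta$ for $1\le|\beta|\le m$. Then
\[
\|w\,\Pi v_j\|_m\le C\big(\|w\,h\nabla v_+\|+\delta+\eta\big),
\]
where $C$ depends only on $m,\Omega,d_1,d_2$.
\end{lem}

\begin{proof}
Let $D$ be the quantity in parentheses, $Y_j=w\Pi v_j$ and $M=\|Y_1\|+\|Y_2\|$. By \eqref{ell}, \eqref{proj} and the Leibniz rule,
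\[
\|P_jY_j\|_{m-4}+\|h\nabla Y_+\|\lesssim D,\qquad\|Y_j\|_m\lesssim M+D .
\]
Both $Y_j$ are clamped, so Green's formula gives
\begin{align*}
(d_2^{-1}-d_1^{-1})\la Y_1,Y_2\ra&=d_1^{-1}\la P_1Y_1,Y_2\ra-d_2^{-1}\la Y_1,P_2Y_2\ra=O(MD),\\
\la Y_j,Y_+\ra&=-d_j\la h^3\nabla\Delta Y_j,h\nabla Y_+\ra-\la P_jY_j,Y_+\ra=O((M+D)D).
\end{align*}
As $d_1\neq d_2$, we get $M^2\lesssim(M+D)D$. Hence $M\lesssim D$.
\end{proof}

The second lemma is the source of the exponent $\gamma(\alpha)$.

\begin{lem}\label{int}
Let $0\le a\in C^{0,\alpha}(\bar\Omega)$, $0\le\alpha\le1$. There is $C$ such that, for all $h,\eps\in(0,1]$ and $\phi\in C^\infty(\bar\Omega)$,
\[
\|\sqrt a\,h\nabla\phi\|^2\le C\Big(\eps^{-2}\|\sqrt a\,\phi\|^2+\eps^2\sum_{|\beta|\le2}\|\sqrt a\,(h\partial)^\beta\phi\|^2+\eps^{1+\alpha}h^\alpha\|\phi\|_2^2\Big).
\]
\end{lem}

\begin{proof}
The set $\bar\Omega$ is a finite union of diffeomorphic images of $[0,1]^n$, and changes of variables preserve the form of the inequality. By Fubini's theorem we may therefore assume that $\Omega=(0,1)$. We may also take $\phi$ real. Let $L$ be the H\"older constant of $a$, or $L=\sup a$ if $\alpha=0$. Put $F=\{a>2L(\eps h)^\alpha\}$.

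Divide $(0,1)$ into intervals $I$ of length between $\eps h/2$ and $\eps h$. On each of them
\[
\int_I|h\phi'|^2\le C\eps^{-2}\int_I|\phi|^2+C\eps^2\int_I|h^2\phi''|^2 .
\]
If $I$ meets $F$, then $\sup_Ia\le2\inf_Ia$, so the weight $a$ may be inserted in all three integrals. This bounds $\int_Fa|h\phi'|^2$.

For the complement of $F$, divide $(0,1)$ into intervals $I$ of length between $h/2$ and $h$, and rescale so that $h=1$. Let $M=\|\phi\|_{H^2(I)}$, so that $|\phi'|\le CM$ on $I$. Where $|\phi|>\eps M$, we have $a|\phi'|^2\le C\eps^{-2}a|\phi|^2$. Let $\psi$ be the truncation of $\phi$ at the levels $\pm\eps M$. Then
\[
\int_{I\cap\{|\phi|\le\eps M\}}|\phi'|^2=\int_I\psi'\phi'=[\psi\phi']_{\partial I}-\int_I\psi\phi''\le C\eps M^2 .
\]
We scale back, use $a\le2L(\eps h)^\alpha$ outside $F$, and sum over $I$.
\end{proof}

The last lemma is the only place where (GCC) is used. Let $z=\dist(x,\Gamma)$. Fix a smooth vector field $N$ on $\bar\Omega$ with $|N|\le1$ and $N=\nabla z$ near $\Gamma$. For $\xi\in\R^n$, put $\zeta=N\cdot\xi$ and $\xi'=\xi-\zeta N$. We call $q(x,\xi)$ \emph{admissible} if it is a polynomial in $\xi$ with real coefficients in $C^\infty(\bar\Omega)$, and $(N\cdot\nabla_\xi)^2q=0$ for $x$ near $\Gamma$.

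\begin{lem}\label{geo}
Assume {\rm(GCC)} and let $R>0$. There is an integer $l\ge1$ with the following property. Let $\mu$ and $\sigma$ be finite nonnegative measures on $(\bar\Omega\setminus\omega)\times\mathbb S^{n-1}$ and on $\{x\in\Gamma,\ \zeta=0,\ |\xi|\le R\}$, respectively. If
\begin{equation}\label{GL}
\int\xi\cdot\nabla_xq\,d\mu+\int N\cdot\nabla_\xi q\,d\sigma=0
\end{equation}
for all admissible $q$ of degree at most $l$, then $\mu=0$.
\end{lem}

Equation \eqref{GL} is of the type found by G\'erard and Leichtnam \cite{GL}, and propagation of the support for such equations is proved in \cite{BDL}. We give a direct argument based on Ambrosio's superposition principle \cite[Theorem 8.2.1]{AGS}, in the following special case. \emph{Let $\mathfrak m$ be a compactly supported probability measure on a Euclidean space, and $b$ a bounded Borel vector field with $\dv(b\,\mathfrak m)=0$. For every $L>0$ there is a probability measure on the absolutely continuous integral curves of $b$ defined on $[0,L]$, whose marginal at each time is $\mathfrak m$.}

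\begin{proof}
Suppose that for every $l$ there is a counterexample, with $\mu$ of mass one. The choice $q=\zeta$ bounds the mass of $\sigma$. Taking weak limits, we obtain a pair with $\mu$ of mass one that satisfies \eqref{GL} for all admissible $q$. The choice $q=|\xi'|^{2m}\zeta$ gives $\int|\xi|^{2m}d\sigma=O(m)$. Hence $|\xi|\le1$ on the support of $\sigma$.

Let $f(x,\xi)$ be any real polynomial. Near $\Gamma$, regard it as a polynomial in $\zeta$ with coefficients depending on $(x,\xi')$, and divide it by $\zeta^2+|\xi'|^2-1$. Gluing the remainder to $f$ with a cutoff in $x$ gives an admissible $q$ that equals $f$ for $|\xi|=1$. On the support of $\sigma$,
\[
N\cdot\nabla_\xi q(x,\xi)=\frac12\int_{-1}^1(N\cdot\nabla_\xi f)\big(x,\xi+\tau\sqrt{1-|\xi|^2}\,N\big)\,d\tau .
\]
Indeed, for $|\xi|<1$ both sides are the same difference quotient, and both are continuous. Thus there is a finite measure $\tilde\sigma\ge0$ on $\Gamma\times\{|\xi|\le1\}$ such that
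\[
\int\xi\cdot\nabla_xf\,d\mu+\int N\cdot\nabla_\xi f\,d\tilde\sigma=0
\]
for all polynomials $f$, and hence for all $f\in C^1$.

Let $\rho\in[0,1]$ be a Borel density of $\mu$ with respect to $\mu+\tilde\sigma$. We choose it equal to $0$ outside $(\bar\Omega\setminus\omega)\times\mathbb S^{n-1}$, and to $1$ on $(\Omega\setminus\omega)\times\mathbb S^{n-1}$. Apply the superposition principle to $b=(\rho\xi,(1-\rho)N)$ and to the normalization $\mathfrak m$ of $\mu+\tilde\sigma$. Almost every curve stays in the support of $\mathfrak m$, and the mean of $\int_0^L\rho\,ds$ is $L\int\rho\,d\mathfrak m$. For $L$ large we therefore find a curve in this support with
\[
\frac{dx}{ds}=\rho\xi,\qquad\frac{d\xi}{ds}=(1-\rho)N,\qquad\int_0^L\rho\,ds>T_0 .
\]
Take $t=\int_0^s\rho$ as the new parameter. Then $x(t)$ is a unit speed Lipschitz curve in $\bar\Omega\setminus\omega$, of length greater than $T_0$. It satisfies $\ddot x=N(x)\pi$, where $\pi\geq0$ is the image of the measure $(1-\rho)\,ds$ and is carried by $\{t:x(t)\in\Gamma\}$.

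It remains to check that $x(t)$ is a generalized ray. It is straight in $\Omega$. Near $\Gamma$, put $K=D^2z(\xi,\xi)$ and $e=1-|\xi'|^2$. Since $(D^2z)N=0$,
\[
\frac{dz}{ds}=\rho\zeta,\qquad\frac{d\zeta}{ds}=\rho K+1-\rho,\qquad\frac{de}{ds}=2\rho\zeta K,\qquad\frac{dK}{ds}=O(\rho).
\]
So $z,e,K$ are Lipschitz functions of $t$, with $\dot z^2=e$, $\dot e=2K\dot z$ and $\ddot z=K+\pi$. Let $t_0$ be an interior time with $z(t_0)=0$. If $e(t_0)>0$, then $\dot z(t_0\pm)=\pm\sqrt{e(t_0)}$, and we have an isolated specular reflection. If $e(t_0)=0$, then $\pi$ has no atom at $t_0$, and there are three cases.
\begin{itemize}
\item If $K(t_0)>0$, then $z$ is strictly convex near $t_0$. The contact is isolated and the curve is straight.
\item If $K(t_0)<0$, then $\frac d{dt}(e-2Kz)=-2\dot Kz=O(e-2Kz)$ near $t_0$. By Gronwall's lemma $z=0$ there, and the curve follows a geodesic of $\Gamma$.
\item If $K(t_0)=0$, then $|\dot e|\le C|t-t_0|\sqrt e$, so $\dot z=O(|t-t_0|^2)$. Hence $\pi([t_0-r,t_0+r])=O(r^2)$, and $\dot x$ has derivative zero at $t_0$.
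\end{itemize}
These are the defining properties of a generalized ray. This contradicts (GCC).
\end{proof}

\section{Proof of Theorem \ref{reg}}\label{preg}

Put $h=\lambda^{-1/2}$ and $\kappa=2-2\gamma\in[1,2)$. In case (i), let $k=1$. In the other cases let $k=l+4$, where $l$ is given by Lemma \ref{geo} for the radius $R=R(\Omega,d_1,d_2)$ fixed in Step 3. We set $\alpha=1$ in case (ii). In case (iv) we set $\alpha=0$ and $\gamma=1/(3^k+1)$.

\medskip\noindent
{\bf Methodology of the proof.} We argue by contradiction with semiclassical measures, a scheme that goes back to Lebeau \cite{Le}. The usual propagation argument needs a source of size $o(h)$, and our bound on the damping term is much weaker than that. We show instead that its pairing with each multiplier is $o(h)$. Step 1 sets up the argument, Step 2 gives weighted bounds, Step 3 treats the multipliers and the boundary, and Step 4 passes to the limit.

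\medskip\noindent
{\bf STEP 1: Reduction to a stationary estimate.} For $v\in H_0^2(\Omega)^2$, set
\begin{equation}\label{defP}
\cB v=-h^2\dv(a\nabla v_+)\,(1,1),\qquad\cP v=(P_1v_1,P_2v_2)+i\cB v .
\end{equation}
Then
\begin{equation}\label{reim}
\Re\la\cP v,v\ra=\sum_jd_j\|h^2\Delta v_j\|^2-\|v\|^2,\qquad\Im\la\cP v,v\ra=\|\sqrt a\,h\nabla v_+\|^2 .
\end{equation}
It suffices to prove that, for small $h$,
\begin{equation}\label{main}
\|v\|\lesssim h^{-\kappa}\|\cP v\|\qquad\text{whenever }\cP v\in L^2(\Omega)^2 .
\end{equation}
Indeed, $\cP+2$ is coercive. For arbitrary $v\in H_0^2(\Omega)^2$, the pair $\tilde v=(\cP+2)^{-1}\cP v$ satisfies $\|\tilde v\|_2\lesssim\|\cP v\|_{-2}$ and $\cP(v-\tilde v)=2\tilde v$. So \eqref{main} and \eqref{reim} give $\|v\|_2\lesssim h^{-\kappa}\|\cP v\|_{-2}$. Now if $(i\lambda-\cA)(u,v)=(f,g)$, then
\[
u=-ih^2(v+f),\qquad(\cP v)_j=h^2\big(ig_j-d_jh^2\Delta(\Delta f_j)\big).
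\]
Hence $\|\cP v\|_{-2}\lesssim h^2\|(f,g)\|_\cH$ and $\|(u,v)\|_\cH\lesssim h^{2-\kappa}\|(f,g)\|_\cH$. This is \eqref{res}.

Suppose that \eqref{main} fails. Along a sequence $h\to0$, we then have pairs $v$ and numbers $\delta$ with
\[
\|v\|=1,\qquad F=\cP v,\qquad\|F\|\le\delta^2,\qquad h\le\delta=o(h^{\kappa/2}).
\]
In particular $\delta=o(h^{1/2})$. By \eqref{reim}, $\|\sqrt a\,h\nabla v_+\|\le\delta$. Thus $P_jv_j=F_j+G$, where $G=ih^2\dv(a\nabla v_+)$ satisfies
\begin{equation}\label{G}
|\la G,\phi\ra|\le\delta\|\sqrt a\,h\nabla\phi\|,\qquad\phi\in H_0^1(\Omega).
\end{equation}
The functions $y_j=\Pi v_j$ are smooth and clamped. By \eqref{proj}, for every $m$,
\begin{equation}\label{y}
\|y_j\|_m\lesssim1,\qquad\|P_jy_j\|_m+\|v_j-y_j\|_2\lesssim\delta .
\end{equation}

\medskip\noindent
{\bf STEP 2: Estimates in the damped region.} By \eqref{pos} and Lemma \ref{sep},
\begin{equation}\label{om}
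\|\chi y_j\|\to0\qquad\text{for every }\chi\in C^\infty(\bar\Omega)\text{ supported in }\omega .
\end{equation}
Let
\[
E_m=\sum_{1\le|\beta|\le m+1}\|\sqrt a\,(h\partial)^\beta y_+\|^2 ,
\]
so that $E_0\lesssim\delta^2$. We claim that
\begin{equation}\label{key}
\delta^2E_k=o(h^2).
\end{equation}

Consider first cases (i), (ii) and (iv). For every multi-index $\beta$ we have
\begin{equation}\label{wt}
\|\sqrt a\,(h\partial)^\beta y_j\|\lesssim h^{\alpha/2}.
\end{equation}
For $\alpha=0$ this follows from \eqref{y}. For $\alpha>0$, extend $\sqrt a$ to a bounded $C^{0,\alpha/2}$ function on $\R^n$, and let $w$ be its mollification at scale $h$. Then $w-\sqrt a$ and all $(h\partial)^\beta w$, $\beta\ne0$, are $O(h^{\alpha/2})$. Hence $\|w\,h\nabla v_+\|\lesssim h^{\alpha/2}$. Lemma \ref{sep}, applied to a constant multiple of $w$, gives \eqref{wt}.

Apply Lemma \ref{int} to the derivatives of $y_+$. By \eqref{wt} and $\eps^2\le\eps^{1+\alpha}$,
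\[
E_{m+1}\lesssim\eps^{-2}E_m+\eps^{1+\alpha}h^\alpha,\qquad0<\eps\le1 .
\]
Let $\theta=(1+\alpha)/(3+\alpha)$. Choosing $\eps^{3+\alpha}=(\delta^2h^{-\alpha})^{\theta^m}$, we get by induction
\[
E_m\lesssim h^\alpha(\delta^2h^{-\alpha})^{\theta^m},\qquad\text{so that}\qquad\delta^2E_k=o\big(h^{\kappa+\alpha+(\kappa-\alpha)\theta^k}\big).
\]
The last exponent equals $2$ in each case. In (i) we have $k=1$ and $\kappa=3/(2+\alpha)$. In (ii) we have $\kappa=\alpha=1$. In (iv) we have $\alpha=0$ and $\kappa=2/(1+3^{-k})$.

In case (iii), we interpolate $h\nabla y_+$ between $L^2(O)$ and $H^m(O)$, as the cone property allows \cite[Theorem 5.2]{AF}. This gives $E_k^{1/2}\lesssim\delta^{1-k/m}$ for all $m>k$. Since $\kappa>1$, \eqref{key} follows by taking $m$ large.

\medskip\noindent
{\bf STEP 3: Multipliers and boundary traces.} Let $b_j=h^2\Delta y_j|_\Gamma$. Near $\Gamma$ we use normal coordinates $(x',z)\in\Gamma\times[0,z_0)$, and write $D_z=-i\partial_z$.

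We first remove the high tangential frequencies of $b_j$. Let $f$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\psi\in C_c^\infty([0,z_0))$ equal $1$ near $0$, and put $\Theta=\psi(z)f(-h^2\Delta_\Gamma/M)$. The function $\Theta y_j$ is clamped, and for some $c=c(\Omega)>0$,
\[
cM\|\Theta y_j\|^2\le\|h\nabla\Theta y_j\|^2\le\|h^2\Delta\Theta y_j\|\,\|\Theta y_j\| .
\]
Fix $M$ so that $d_jc^2M^2\ge2$ for $j=1,2$, and set $R=\sqrt{2M}\max_jd_j^{1/4}$. Then $\|\Theta y_j\|\le\|P_j\Theta y_j\|$. The operator $f(-h^2\Delta_\Gamma/M)$ is a semiclassical pseudodifferential operator on $\Gamma$ \cite[Chapter 14]{Zw}, so $\|[P_j,\Theta]y_j\|_m\lesssim h$ for all $m$. Now \eqref{ell} and \eqref{y} give $\|\Theta y_j\|_m\lesssim\delta$. Taking traces, we find for every $m$
\begin{equation}\label{tr}
|f(-h^2\Delta_\Gamma/M)b_j|_m\lesssim h^{-1/2}\delta\to0,\qquad\text{and hence}\qquad|b_j|_m\lesssim1+|b_j|_0 .
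\end{equation}

Let $q$ be admissible. Choose a formally symmetric semiclassical differential operator $Q$ of order $\deg q$, with principal symbol $q$, which near $\Gamma$ has the form $Q_0+Q_1hD_z$ with $Q_0,Q_1$ tangential. This is possible because that form is preserved by taking adjoints. The principal symbol of $Q_1$ is $N\cdot\nabla_\xi q$. On $\Gamma$ we have
\[
Qy_j=0,\qquad h\partial_zQy_j=-iQ_1b_j .
\]
Green's formula gives
\[
\la P_jy_j,Qy_j\ra=\la y_j,P_jQy_j\ra+id_jh\la b_j,Q_1b_j\ra_\Gamma,\qquad\la y_j,QP_jy_j\ra=\la Qy_j,P_jy_j\ra .
\]
Therefore, with $C_j=\frac ih[P_j,Q]$,
\begin{equation}\label{rel}
\frac2h\Im\la P_jy_j,Qy_j\ra=\la y_j,C_jy_j\ra+d_j\la b_j,Q_1b_j\ra_\Gamma .
\end{equation}
The operator $C_j$ has principal symbol $4d_j|\xi|^2\xi\cdot\nabla_xq$. Near $\Gamma$ it contains at most four derivatives in $z$.

We next estimate the left side of \eqref{rel}. Let $\ell=-i\psi_1(z/h)(Q_1b_j)(x')$, where $\psi_1\in C_c^\infty(\R)$ and $\psi_1(t)=t$ near $0$. Then $Qy_j-\ell\in H_0^2$, and $\|\ell\|_2\lesssim h^{1/2}(1+|b_j|_0)$ by \eqref{tr}. Also $\|P_jQy_j\|\lesssim\delta$ by \eqref{y}. Applying \eqref{proj} to $Qy_j-\ell$ and to $\Pi\ell$, we get
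\[
\|(1-\Pi)Qy_j\|_2\lesssim\delta+h^{1/2}(1+|b_j|_0).
\]
Since $\la P_jy_j,Qy_j\ra=\la F_j+G,\Pi Qy_j\ra$ and $\delta=o(h^{1/2})$, it follows from \eqref{G} that
\begin{equation}\label{lhs}
\la P_jy_j,Qy_j\ra=\la G,Qy_j\ra+o(h)(1+|b_j|_0).
\end{equation}

If $\widetilde Q$ is any semiclassical differential operator of order at most $k$, then
\begin{equation}\label{Qy}
\|\sqrt a\,h\nabla\widetilde Qy_+\|\lesssim E_k^{1/2}+h ,
\end{equation}
because the term in which no derivative falls on $y_+$ carries a factor $h$. By \eqref{G} and \eqref{key}, we conclude in all four cases that
\begin{equation}\label{sum}
\la G,Qy_1\ra+\la G,Qy_2\ra=o(h)\qquad\text{if }\deg q\le1 .
\end{equation}
Take $q=\zeta$, for which $Q_1=1$, and add \eqref{rel} for $j=1,2$. This gives $\sum_j|b_j|_0^2\lesssim1+\sum_j|b_j|_0$. So the $b_j$ are bounded in $L^2(\Gamma)$, and the error in \eqref{lhs} is $o(h)$.

In cases (ii)--(iv) we can also separate the two plates. We have
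\[
(d_2-d_1)y_1=d_1P_2y_+-d_1P_2y_2-d_2P_1y_1 ,
\]
and symmetrically for $y_2$. The last two terms are $O(\delta)$ in every norm $\|\cdot\|_m$. Using \eqref{Qy} with $\widetilde Q=QP_2$ and $\widetilde Q=QP_1$, we obtain
\begin{equation}\label{each}
|\la G,Qy_j\ra|\lesssim\delta(E_k^{1/2}+\delta)=o(h)\qquad\text{if }\deg q\le l,\quad j=1,2 .
\end{equation}

\medskip\noindent
{\bf STEP 4: Passage to the limit and completion of the proof.} Extend $y_j$ by zero. Along a subsequence, $y_j$ has a semiclassical measure $\mu_j\ge0$ on $\bar\Omega\times\R^n$, and $b_j$ has a semiclassical measure $\sigma_j\ge0$ on $T^*\Gamma$; see \cite[Chapter 5]{Zw}. We identify $T^*\Gamma$ with $\{x\in\Gamma,\ \zeta=0\}$. By \eqref{y} and \eqref{om}, $\mu_1+\mu_2$ has mass one and vanishes over $\omega$. By \eqref{tr}, $\sigma_j$ is carried by $\{|\xi|^2\le2M\}$, and
\[
\la b_j,Q_1b_j\ra_\Gamma\to\int N\cdot\nabla_\xi q\,d\sigma_j .
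\]

The function $e_j=(1+\sqrt{d_j}h^2\Delta)y_j$ satisfies $(\sqrt{d_j}h^2\Delta-1)e_j=P_jy_j$ in $\Omega$, and $e_j=\sqrt{d_j}\,b_j$ on $\Gamma$. Multiplying the equation by $\bar e_j$ gives
\[
\|e_j\|^2\lesssim\delta+h\,|h\partial_\nu e_j|_0\,|b_j|_0\lesssim\delta+h^{1/2}\to0 .
\]
On $H_0^2$, extension by zero commutes with $\Delta$. Hence $\mu_j$ is carried by $\{|\xi|=d_j^{-1/4}\}$.

Since $y_j$ is clamped, integration by parts writes $\la y_j,C_jy_j\ra$ as a finite sum of terms $\la Dy_j,D'y_j\ra$. Here $D,D'$ are semiclassical differential operators with at most two derivatives in $z$ near $\Gamma$. Applied to $y_j$, they commute with extension by zero. By \eqref{y}, the extensions of $Dy_j$ and $D'y_j$ are bounded in the semiclassical space $H^{1/4}(\R^n)$, so no mass escapes to $|\xi|=\infty$. The right side of \eqref{rel} therefore converges to
\[
L_j(q)=4\sqrt{d_j}\int\xi\cdot\nabla_xq\,d\mu_j+d_j\int N\cdot\nabla_\xi q\,d\sigma_j .
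\]

In cases (ii)--(iv), \eqref{lhs} and \eqref{each} give $L_j(q)=0$ for all admissible $q$ of degree at most $l$. After the dilation $\xi\mapsto d_j^{1/4}\xi$ and multiplication of the measures by positive constants, this is \eqref{GL}. Lemma \ref{geo} yields $\mu_1=\mu_2=0$, a contradiction.

In case (i), let $\varphi\ge0$ be smooth, equal to $0$ near $\bar\Sigma$, and equal to $1$ where $\dist(x,\Sigma)\ge\delta_0/2$. Put $X=\varphi(x)(x-x^i)$ in $\Omega_i$, and $X=0$ in the rest of $\Omega$. Each point of $\bar\Omega\setminus\bar\Sigma$ has a neighborhood whose intersection with $\Omega$ is connected and misses $\Sigma$, and hence lies in a single $\Omega_i$. It follows that $X$ is smooth on $\bar\Omega$, that $X\cdot N\ge0$ on $\Gamma$, and that $DX$ is the identity on $\bar\Omega\setminus\omega$. For $q=X\cdot\xi$, \eqref{lhs} and \eqref{sum} give
\[
0=L_1(q)+L_2(q)\ge\sum_j4\sqrt{d_j}\int|\xi|^2d\mu_j=4 .
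\]
This contradiction proves \eqref{main}, and with it Theorem \ref{reg}.\qed

\section{Proof of Theorem \ref{opt}}\label{popt}

For part (i), take $0\ne\chi\in C_c^\infty(\Omega)$ supported in an open set where $a=0$. Let $\lambda=h^{-2}$, $v=(\chi e^{id_1^{-1/4}x_1/h},0)$ and $Z=(v/(i\lambda),v)$. Then $\|Z\|_\cH\ge\|\chi\|$, while
\[
\|(i\lambda-\cA)Z\|_\cH=h^{-2}\|P_1v_1\|\lesssim h^{-1}=\lambda^{1/2}.
\]
Negative $\lambda$ are treated by complex conjugation.

We turn to part (ii). For $\alpha<1$, the idea is to concentrate the damping on thin shells where the gradient of a standing wave nearly vanishes. This imitates the anomalous transmission of X-rays in crystals known as the Borrmann effect. For $\alpha=1$ the same construction gives a weak Bragg reflector.

After relabeling the plates and rescaling time, we may assume $1=d_1<d_2$. We identify radial functions with functions of $r=|x|$. Fix
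\[
\kappa=1\quad\text{if }\alpha=1,\qquad 1<\kappa<\frac3{2+\alpha}\quad\text{if }\alpha<1 .
\]
We denote by $[\,\cdot\,]_\alpha$ the H\"older seminorm, which is the oscillation when $\alpha=0$.

\begin{prop}\label{one}
There is an absolute constant $L$ with the following property. Let $I=[r_-,r_+]\subset(0,1)$, $r_-<r_+$. There are $\tau_0>0$ and, for small $h$, radial Lipschitz functions $g_h\ge0$ such that:
\begin{enumerate}
\item[(a)] $[g_h]_\alpha\le L$, $\|g_h\|_\infty\to0$ as $h\to0$, and $g_h$ has a zero in the interior of $I$;
\item[(b)] if $a_*\ge0$ is bounded, radial and zero on $I$, then the generator with coefficient $a=\max(a_*,g_h)$ has, for small $h$, an eigenvalue $h^{-2}(i-\tau_hh^\kappa)$ with $\tau_h\in\mathbb C$, $\tau_h\to\tau_0$.
\end{enumerate}
\end{prop}

We prove the proposition in Steps 1--4, and deduce the theorem in Step 5.

\medskip\noindent
{\bf Step 1: Construction of the coefficient.} Let $\beta=h^{\kappa-1}$. Put $\eps=1/2$ if $\alpha=1$, and $\eps=\beta/|\log h|$ if $\alpha<1$. Fix an even nonzero function $0\le p_0\in C_c^\infty(-1,1)$. Let $p(t)$ be the multiple of $\sum_{m\in\mathbb Z}p_0((t-\pi m)/\eps)$ for which $2p\cos^2t$ has mean value $1$. Define $\varrho$ by requiring that $2p\sin^2t$ have mean value $\varrho\beta^2$. If $\alpha=1$, then $\varrho\in(0,1)$ is a constant. If $\alpha<1$, then $\varrho\to0$.

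We need a constant $c>0$ and real functions $A,B,V,W$ of $r$, all independent of $h$, with the following properties. The function $V$ is smooth and $0\le V\le1$. The function $W\ge0$ is smooth in the interior of $I$ and tends to $+\infty$ at its endpoints. The functions $A\not\equiv0$, $B$, $WA$ and $WB$, extended by zero outside $I$, are smooth. Finally, uniformly in $r$,
\begin{equation}\label{env}
4A'-VB-\beta^2(W-c)B=o(\beta),\qquad4B'-(\varrho V+W-c)A=o(1).
\end{equation}

If $\alpha<1$, take $c$ large and
\[
V=1,\qquad A=\exp\Big(\frac{-1}{(r-r_-)(r_+-r)}\Big),\qquad B=4A',\qquad W=c+16\frac{A''}A .
\]

If $\alpha=1$, then $\beta=1$ and we solve \eqref{env} exactly. Put $V_0=\frac{1-\varrho}2V$ and $U=W-c+\frac{1+\varrho}2V$, and write $A+B=\Phi\cos\vartheta$, $A-B=\Phi\sin\vartheta$. The equations become
\[
4\vartheta'=V_0-U\sin2\vartheta,\qquad4\Phi'=U\Phi\cos2\vartheta .
\]
Choose $\vartheta$ smooth and nondecreasing, equal to $0$ on the first third of $I$ and to $\pi/2$ on the last third. Let $V_0=\psi(4\vartheta')$, where $\psi:[0,\infty)\to[0,\frac{1-\varrho}2]$ is smooth and $\psi(x)=x$ near $0$. Then $V_0-4\vartheta'$ vanishes near $\{\sin2\vartheta=0\}$. So we may set
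\[
U=\frac{V_0-4\vartheta'}{\sin2\vartheta}+U_1 ,
\]
where $U_1\ge0$ is smooth inside $I$, vanishes on the middle third, and equals $\dist(r,\partial I)^{-2}$ near $\partial I$. The first equation holds. A positive solution $\Phi$ of the second is a multiple of $\exp(-1/(4\dist(r,\partial I)))$ near each endpoint. Finally, $W\ge0$ for $c$ large.

In both cases, set $W=+\infty$ outside the interior of $I$, and $\tau_0=c/2$. Let $r_h\in\pi h(\mathbb Z+\frac12)$ be within $\pi h$ of the midpoint of $I$. Let $M_h\to\infty$ so slowly that $M_h\le h^{-1/2}$ and $\min(W,M_h)$ has Lipschitz constant at most $1/h$. Define
\[
W_h=\min\big(W,\ M_h,\ |r-r_h|/h\big),\qquad g_h=h^{2-\kappa}V(r)\,p(r/h)+h^\kappa W_h .
\]
Then $g_h(r_h)=0$. The second term of $g_h$ is $1$-Lipschitz and tends to $0$ uniformly. If $\alpha=1$, the first term is $O(h)$ and has Lipschitz constant at most $\|p'\|_\infty+o(1)$. If $\alpha<1$, its $C^{0,\alpha}$ norm is
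\[
O\big(h^{2-\kappa}\eps^{-1}(\eps h)^{-\alpha}\big)=O\big(h^{3-\kappa(2+\alpha)}|\log h|^{1+\alpha}\big)=o(1).
\]
This proves (a).

From now on $a=\max(a_*,g_h)$, so that $a=g_h$ on $I$. The operators $\cP$ and $\cB$ are given by \eqref{defP}. By \eqref{reim},
\[
\big(\Im+\tfrac12h^\kappa\Re\big)\la(\cP+ih^\kappa)v,v\ra\gtrsim h^\kappa\|v\|_2^2+\|\sqrt a\,h\nabla v_+\|^2 .
\]
By the Lax--Milgram lemma, $\cP+ih^\kappa$ is invertible from $(H_0^2)^2$ to $(H^{-2})^2$. Moreover, if $(\cP+ih^\kappa)v=F+h\dv(\sqrt a\,\mathbf f)(1,1)$, then
\begin{equation}\label{LM}
\|v\|_2+h^{-\kappa/2}\|\sqrt a\,h\nabla v_+\|\lesssim h^{-\kappa}\|F\|_{-2}+h^{-\kappa/2}\|\mathbf f\| .
\end{equation}
Let $\mathcal X$ be the space of radial pairs in $H_0^2(\Omega)^2$, with the norm $\|\cdot\|_2$. Put $T=h^\kappa(\cP+ih^\kappa)^{-1}$. By \eqref{LM},
\begin{equation}\label{T}
\|T\|_{\mathcal L(\mathcal X)}\lesssim1,\qquad\|T\cB\|_{\mathcal L(\mathcal X)}\lesssim h^{\kappa/2}.
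\end{equation}

\medskip\noindent
{\bf Step 2: An approximate eigenfunction.} We construct $y\in\mathcal X$ with
\begin{equation}\label{qm}
\|y\|_2\gtrsim1,\qquad\|(\cP+ih^\kappa)^{-1}(\cP-ich^\kappa)y\|_2\to0 .
\end{equation}
Set
\[
Y(r,t)=A\cos t+i\beta B\sin t,\qquad J(r,t)=\big(h^{2-\kappa}Vp(t)+h^\kappa W\big)\partial_tY=\sum_{k\text{ odd}}J_k(r)e^{ikt}.
\]
The mean value of $p$ is bounded, $|\sin t|\le\eps\le\beta$ on its support, and $h^{2-\kappa}\beta=h$. Hence each derivative of $J_k$ is $O(h)$, uniformly in $k$. Define
\[
Y_1=Y-\sum_{|k|\ge3}\frac{kJ_ke^{ikt}}{k^4-1},\qquad Y_2=-\sum_k\frac{kJ_ke^{ikt}}{d_2k^4-1},\qquad y_j=r^{-\frac{n-1}2}Y_j(r,r/h).
\]
The denominators do not vanish because $d_2>1$. Both sums and their first derivatives in $(r,t)$ are uniformly $O(h)$. In particular $\|y\|\gtrsim1$. Let $\mathbf J=r^{-\frac{n-1}2}J(r,r/h)\,x/r$. We claim that
\begin{equation}\label{resid}
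\|(P_j-ich^\kappa)y_j-ih\dv\mathbf J\|_{-2}=o(h^\kappa),\qquad j=1,2 .
\end{equation}

Conjugation by $r^{(n-1)/2}$ turns the radial Laplacian into $\partial_r^2$ plus a multiple of $r^{-2}$. On functions of $(r,r/h)$, the operator $h\partial_r$ acts as $\partial_t+h\partial_r$. After this conjugation, the expression in \eqref{resid} equals
\begin{equation}\label{lead}
(d_j\partial_t^4-1)Y_j-i\partial_tJ+\delta_{1j}\big(4h\partial_r\partial_t^3Y-ich^\kappa Y\big),
\end{equation}
where $\delta_{1j}$ is the Kronecker symbol, plus a remainder $\sum_kf_k(r)e^{ikr/h}$. The $f_k$ are supported in $I$, and $\|f_k\|_{C^2}\lesssim h^2$ uniformly in $k$. Two integrations by parts give $\|f_ke^{ikr/h}\|_{-2}\lesssim h^2k^{-2}$. So the remainder is $O(h^2)=o(h^\kappa)$.

By the choice of $Y_j$, \eqref{lead} vanishes for $j=2$, and contains only the harmonics $k=\pm1$ for $j=1$. These harmonics of $J$ add up to
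\[
-h^\kappa(\varrho V+W)A\sin t+ih(V+\beta^2W)B\cos t .
\]
Thus \eqref{lead} for $j=1$ equals
\[
h\big[4A'-VB-\beta^2(W-c)B\big]\sin t-ih^\kappa\big[4B'-(\varrho V+W-c)A\big]\cos t .
\]
This is $o(h^\kappa)$ by \eqref{env}, which proves \eqref{resid}.

Finally, $y$ and $\mathbf J$ are supported in $\{r\in I\}$, and there
\[
a\,h\nabla y_+-\mathbf J=a\,\mathbf e+h^\kappa(W_h-W)\,r^{-\frac{n-1}2}\,\partial_tY\,\frac xr,\qquad\|\mathbf e\|\lesssim h=o(h^{\kappa/2}).
\]
The last term is $o(h^\kappa)$ in $L^2$ by dominated convergence, since $WA$ and $WB$ are bounded. Now \eqref{qm} follows from \eqref{resid} and \eqref{LM}.

\medskip\noindent
{\bf Step 3: Approximation of $T$ by operators of bounded rank.} We show that for every $\eta>0$ there is $N_0$ such that, for small $h$,
\begin{equation}\label{rank}
\|T-K\|_{\mathcal L(\mathcal X)}\le\eta\quad\text{for some operator }K\text{ of rank at most }N_0 .
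\end{equation}
Let $v=Tf$ with $f\in\mathcal X$, $\|f\|_2\le1$. By \eqref{LM}, $\|v\|_2\lesssim1$ and $\|\sqrt a\,h\nabla v_+\|\lesssim h^{\kappa/2}$. Hence also $\|P_jv_j\|_{-2}\lesssim h^{\kappa/2}$.

Given $M>1$, choose $\chi\in C_c^\infty(r_-,r_+)$ with $0\le\chi\le1$, equal to $1$ on $\{W\le M\}$ and near the midpoint of $I$. For small $h$ we have $a\ge Mh^\kappa$ wherever $\chi\neq1$. Lemma \ref{sep} with $w=1-\chi$, together with \eqref{proj}, gives
\begin{equation}\label{out}
\|(1-\chi)v\|_2\le CM^{-1/2}+o(1),
\end{equation}
uniformly in $f$, with $C$ independent of $M$.

Near the support of $\chi$, the mean value of $a$ on any $r$-interval of length $h$ is at most $C_Mh^{2-\kappa}$. The one-dimensional Sobolev inequality on these intervals gives
\[
\|\sqrt a\,h\nabla(\chi\phi)\|\le C_Mh^{1-\kappa/2}\|\phi\|_2\qquad\text{for radial }\phi .
\]
Hence $\|\chi\cB v\|_{-2}\le C_Mh$. Commuting $\chi$ with $P_j$, we get $\|P_j(\chi v_j)\|_{-2}\le C_Mh$.

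Let $\varsigma_m^4$ be the radial eigenvalues of the clamped bilaplacian. Its radial form domain has codimension one in that of the hinged bilaplacian. The radial eigenvalues of the latter are the fourth powers of the positive zeros of the Bessel function of order $n/2-1$. By the min-max principle, $\varsigma_m=\pi m+O(1)$. For fixed $M'$, the number of indices $m$ with $|d_jh^4\varsigma_m^4-1|\le M'h$ is therefore bounded as $h\to0$. If $\chi v_j$ is orthogonal to the corresponding eigenfunctions, the spectral theorem gives $\|\chi v_j\|_2\le C_M/M'$.

Choose $M$ large and then $M'$ large. With \eqref{out}, we find that $T$ has norm at most $\eta$ on a closed subspace of bounded codimension. This proves \eqref{rank}.

\medskip\noindent
{\bf Step 4: A true eigenvalue.} The number $\Lambda=h^{-2}(i-\tau h^\kappa)$ is an eigenvalue of $\cA$, with eigenvector $(v,\Lambda v)$, as soon as
\[
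\big(\cP-2i\tau h^\kappa+\tau^2h^{2\kappa}-\tau h^\kappa\cB\big)v=0\quad\text{for some }0\ne v\in\mathcal X .
\]
Applying $(\cP+ih^\kappa)^{-1}$, we rewrite this equation as $\cM(\tau)v=0$, where
\[
\cM(\tau)=1-i(1+2\tau)T+\tau^2h^\kappa T-\tau T\cB .
\]
We work in the disc $|\tau|<\tau_0+1$. The last two terms tend to $0$ in norm by \eqref{T}. So \eqref{qm} gives $\|\cM(\tau_0)y\|_2=o(\|y\|_2)$.

Take $K$ from \eqref{rank}, with $\eta$ so small that $\mathcal E(\tau)=\cM(\tau)+i(1+2\tau)K$ stays within distance $1/2$ of the identity for small $h$. The functions
\[
D_h(\tau)=\det\big(\mathcal E(\tau)^{-1}\cM(\tau)\big)=\det\big(1-i(1+2\tau)\mathcal E(\tau)^{-1}K\big)
\]
are holomorphic and uniformly bounded in the disc, and $D_h(-1/2)=1$. At most $2N_0$ singular values of $\mathcal E(\tau_0)^{-1}\cM(\tau_0)$ differ from $1$. They are bounded, and the smallest tends to $0$. Hence $D_h(\tau_0)\to0$.

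By Montel's theorem the family $(D_h)$ is normal. Each of its limits as $h\to0$ vanishes at $\tau_0$ and is not identically zero. By Hurwitz's theorem, $D_h$ has a zero $\tau_h\to\tau_0$. At this zero $\cM(\tau_h)$ is not injective. Proposition \ref{one} is proved.

\medskip\noindent
{\bf Step 5: Superposition of scales and completion of the proof.} The compact operator $\cA^{-1}$ depends continuously in norm on $a\in L^\infty(\Omega)$. So if $\Lambda$ is an eigenvalue for one coefficient, every sufficiently close coefficient has an eigenvalue within distance $1$ of $\Lambda$.

Choose exponents $\kappa_m\to3/(2+\alpha)$ in the range fixed above. Start with a radial Lipschitz function $a_0\ge0$ that equals $1$ near $\Gamma$ and vanishes on an interval. Suppose that $a_m$ is radial, Lipschitz, nonnegative and zero on an interval $I$. Apply Proposition \ref{one} with $a_*=a_m$ and $\kappa=\kappa_m$. For small $h$, the coefficient $\tilde a_m=\max(a_m,g_h)$ has an eigenvalue $\tilde\Lambda_m$ with
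\[
|\tilde\Lambda_m|\ge m,\qquad|\Re\tilde\Lambda_m|\le|\tilde\Lambda_m|^{1-\frac{\kappa_m}2+\frac1{m+1}} .
\]
Put $a_{m+1}=\max(\tilde a_m-\eps_m,0)$ with $\eps_m>0$. Since $\tilde a_m$ has a zero inside $I$, the function $a_{m+1}$ again vanishes on an interval. Also $[a_{m+1}]_\alpha\le\max([a_m]_\alpha,L)$.

At each stage, both changes can be made as small as we like in $L^\infty$. We choose them so that $a_m$ converges uniformly to a function $a$ with $\|a-a_0\|_\infty\le1/2$, and so that $a$ is close enough to every $\tilde a_m$ to have an eigenvalue $\Lambda_m$ with $|\Lambda_m-\tilde\Lambda_m|\le1$. Then $a$ is continuous and lies in $C^{0,\alpha}(\bar\Omega)$. Since $1-\kappa_m/2\to\gamma(\alpha)$, \eqref{eig} holds. As $a\ge1/2$ near $\Gamma$, (GC) holds with $\Omega_1=\Omega$ and $x^1=0$.

Since $\|(i\Im\Lambda_m-\cA)^{-1}\|\ge1/|\Re\Lambda_m|$, the estimate \eqref{res} fails for $\gamma>\gamma(\alpha)$. Finally, let $s<1/\gamma(\alpha)$ and choose $\gamma'$ with $\gamma(\alpha)<\gamma'<1/s$. Put $k_m=\lfloor|\Lambda_m|^{\gamma'}\rfloor$. For any $t>0$ and large $m$,
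\[
\|\cA^{k_m}S(t)\|\ge|\Lambda_m|^{k_m}e^{-t|\Re\Lambda_m|}\ge k_m^{k_m/\gamma'}e^{-tk_m}.
\]
This is incompatible with any bound $C^{k_m+1}(k_m!)^s$. The proof of Theorem \ref{opt} is complete.\qed

\begin{thebibliography}{99}
\bibitem{LT} I. Lasiecka and L. Tebou, work on the Euler--Bernoulli plate with localized structural damping; the result is quoted here from \cite[Section 1]{AHT}.
\end{thebibliography}

\end{document}
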